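# A short proof of the Mari–Rigoli–Setti theorems on fake distances and inverse mean curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the main results of Mari, Rigoli and Setti: the sharp gradient bound for the fake distance of the $p$-Green kernel, and the existence, with estimates, of proper weak inverse mean curvature flows as $p\to1$. The gradient bound follows from a sup-convolution and the second variation of length. Properness follows from a volume bound and one ordinary differential inequality. In the isoperimetric case this gives the full original statement, with a better constant, and avoids a known gap in the original proof.

## 1. Results

Let $M$ be a complete, connected, noncompact Riemannian manifold of dimension $m\ge2$. Fix $o\in M$ and put $r=d(o,\cdot)$ and $B_t=B_t(o)$. Throughout, assume
$$\mathrm{Ric}\ge-(m-1)H(r),\qquad H\ge0\ \text{ continuous and non-increasing on }[0,\infty).$$
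Let $h''=Hh$, $h(0)=0$, $h'(0)=1$, and let $M_h$ be the model with metric $dt^2+h(t)^2d\theta^2$. Put
$$v=\omega_{m-1}h^{m-1},\qquad g_p(t)=\int_t^\infty v^{-1/(p-1)},\qquad \omega_{m-1}=|\mathbb S^{m-1}|.$$
If $1<p\le m$ and $\Delta_p$ is non-parabolic, let $G_p$ be the minimal positive solution of $-\Delta_pG_p=\delta_o$. The *fake distance* is defined by $G_p=g_p(\varrho_p)$ and $\varrho_p(o)=0$.

**Theorem 1** ([MRS, Thm. 1.2]). *In this setting $g_p$ is finite, $\varrho_p\le r$, and $|\nabla\varrho_p|\le1$ on $M\setminus\{o\}$. Equality $|\nabla\varrho_p|=1$ holds at some point if and only if $\varrho_p=r$ and $M=M_h$.*

Following [HI], $w\in\mathrm{Lip}_{\rm loc}(U)$ is a *weak inverse mean curvature flow* (IMCF) on an open set $U$ if
$$\int_Z\big(|\nabla w|+w|\nabla w|\big)\le\int_Z\big(|\nabla\phi|+\phi|\nabla w|\big)\tag{1}$$
whenever $\phi\in\mathrm{Lip}_{\rm loc}(U)$ equals $w$ outside a compact set $Z\subset U$. Consider two hypotheses.

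* **(A)** $\|\psi\|_{m/(m-1)}\le S\|\nabla\psi\|_1$ for all $\psi\in\mathrm{Lip}_c(M)$.
* **(B)** $M$ is volume doubling, satisfies a weak $(1,1)$-Poincaré inequality, and for some $b>1$ and $C_R>0$ we have $|B_t|/|B_s|\ge C_R(t/s)^b$ for all $t\ge s>0$.

If $\mathrm{Ric}\ge0$, the first two conditions in (B) hold with constants depending only on $m$, by the Bishop–Gromov and Buser inequalities.

**Theorem 2** ([MRS, Thms. 1.3, 1.4, 4.6]). *Assume (A) or (B). Then $\Delta_p$ is non-parabolic for $p$ near $1$, and every sequence $p\downarrow1$ has a subsequence along which $\varrho_p$ converges locally uniformly. Every such limit $\varrho_1$ is $1$-Lipschitz, proper, positive off $o$, and at most $r$. Under (A),*
$$v(\varrho_1)\ge\frac{r^{m-1}}{S^m\beta_m^{m-1}}\ge\frac{r^{m-1}}{S^m2^{m^2-1}},\qquad \beta_m:=m^2(m+1)^{1/m}.\tag{2}$$
*Under (B), with $c>0$ depending only on the constants in (B),*
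$$v(\varrho_1)\ge c\,|B_r|/r.\tag{3}$$
*In both cases $w=\log v(\varrho_1)$ is a weak IMCF on $M\setminus\{o\}$, and $|\nabla w|\le(m-1)\frac{h'}{h}(\varrho_1)$ a.e.*

The statements in [MRS] follow by rewriting. Their introduction uses the translate $w-\log\omega_{m-1}=(m-1)\log h(\varrho_1)$. For $H=0$, (3) reads $\varrho_1\ge c'(|B_r|/r^m)^{1/(m-1)}r$. For general $H$, (3) contains their bound outside $B_1$, and by Bishop–Gromov it gives their bound $\varrho_1\ge\bar Cr$ on $B_1$.

**Theorem 3** ([MRS, Thm. 1.7]). *Assume (A) or (B). Let $\Omega\Subset M$ be open and contain $o$, with $C^2$ boundary of mean curvature $\mathcal H$ (positive for Euclidean balls). Put $R_i=\inf_{M\setminus\Omega}\varrho_1$ and $R_o=\sup_\Omega\varrho_1$. There is a proper $W\in\mathrm{Lip}_{\rm loc}(M)$ with $\{W<0\}=\Omega$ that is a weak IMCF on $M\setminus\overline\Omega$. It is unique on $M\setminus\Omega$, where it satisfies*
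$$w-\log v(R_o)\le W\le w-\log v(R_i),\qquad |\nabla W|\le\Lambda:=\max\Big\{(m-1)\sqrt{H(R_i)},\ \max_{\partial\Omega}\mathcal H_+\Big\}.$$

### Previous proofs

Colding [C] proved Theorem 1 for $p=2$ and $\mathrm{Ric}\ge0$. The general proof in [MRS] uses a weighted Bochner identity, gradient asymptotics at the pole, and an integral maximum principle at infinity. Wang [W] gives another Bochner proof, assuming $\mathrm{Ric}\ge0$, $p<m$ and $G_p\to0$ at infinity. It relies on the Wang–Zhang gradient estimate.

The approximation of IMCF by $p$-harmonic functions is due to Moser [Mo], and was extended to manifolds by Kotschwar and Ni [KN]. In [MRS], properness rests on a pointwise decay estimate for $G_p$ that is uniform in $p$. Benatti, Mari, Rigoli, Setti and Xu [BMRSX] describe a gap in the proof of that estimate. They recover case (B) through new decay estimates, and they recover Theorem 3.

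Under (A), with no curvature assumption, Xu [X] constructed proper flows, and [BMRSX] constructs one from $o$ with optimal growth rate. Whether that flow is the limit of the $p$-harmonic approximations is left open in [BMRSX, §1.1], where this is identified as the step missing from [MRS, Thm. 1.3]. I know of no subsequent proof.

### What is new

1. One two-point argument (Proposition 4) gives the gradient bounds in all three theorems. It needs no Bochner formula, no maximum principle at infinity, and no gradient estimate at the pole or at $\partial\Omega$. The classical Bochner formula enters only for rigidity.
2. We neither use nor prove a uniform pointwise decay estimate for $G_p$. Only a volume bound is passed to the limit, and an ODE at $p=1$ makes it pointwise. This treats (A) and (B) together, without Moser iteration, Harnack inequalities uniform in $p$, or weighted Sobolev inequalities. It also supplies the missing step.

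The ingredients have well-known origins. Sup-convolution comes from viscosity theory. Two-point proofs of gradient bounds under Ricci bounds were developed by Andrews and Clutterbuck, and for elliptic equations by Andrews and Xiong [AX]. Here minimality of $G_p$ replaces their compactness or bounded geometry. The ODE is a weighted form of De Giorgi's density estimate, in the spirit of [X].

## 2. Classical facts used

**(F1)** For fixed $p>1$, $p$-harmonic functions satisfy local $C^{1,\alpha}$ estimates [T] and are smooth where their gradient is nonzero. The weak comparison principle and the strong maximum principle hold [HKM].

**(F2)** $\Delta_p$ is non-parabolic if some ball has positive $p$-capacity. Let $D_j$ be an exhaustion of $M$ by smooth bounded domains. Then $G_p$ is the increasing limit of the Green kernels $G_{p,j}$ that vanish on $\partial D_j$. Likewise, the $p$-capacitary potential of $\overline\Omega$ in $M$ is the increasing limit of its potentials in $D_j$ [Ho].

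**(F3)** For $1<p\le m$ we have $G_p/\mu(r)\to1$ at $o$, where $\mu(t)=\int_t^1(\omega_{m-1}s^{m-1})^{-1/(p-1)}ds$. This local fact goes back to Serrin [S] and Kichenassamy–Véron [KV]. The appendix gives the proof on manifolds.

**(F4)** Laplacian comparison: $\Delta r\le(m-1)\frac{h'}h(r)$ weakly off $o$. If $\kappa>0$, $\mathrm{Ric}\ge-(m-1)\kappa^2$ off $\Omega$ and $\mathcal H\le(m-1)\kappa$, then $\Delta d(\cdot,\Omega)\le(m-1)\kappa$ weakly off $\overline\Omega$ [K].

**(F5)** If $M$ has doubling constant $2^n$ (necessarily $n\ge m$) and satisfies a weak $(1,1)$-Poincaré inequality, then on every ball $B$ of radius $R$,
$$\Big(\frac1{|B|}\int_B|\psi-\psi_B|^{\frac n{n-1}}\Big)^{\frac{n-1}n}\le\frac{CR}{|B|}\int_B|\nabla\psi|.$$
Here $\psi$ is Lipschitz, $\psi_B$ is its mean, and $C$ depends only on the doubling and Poincaré constants [HKST, Thm. 9.1.15]. This is used only in case (B).

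**(F6)** A proper weak IMCF with initial set $\Omega$ is unique outside $\Omega$ [HI, Thm. 2.2].

## 3. The gradient bound

In the next proposition, $H\ge0$ is any continuous non-increasing function, and $h$ is any solution of $h''=Hh$ that is positive on $(0,\infty)$. Let $p>1$ and $k=h'/h$. Assume that $g(t)=c_0\int_t^\infty h^{-(m-1)/(p-1)}$ is finite for $t>0$, where $c_0>0$.

For a positive $C^2$ function $\phi$ with $\nabla\phi\ne0$, write
$$\nu=\nabla\phi/|\nabla\phi|,\qquad \phi_{\nu\nu}=\nabla^2\phi(\nu,\nu),\qquad T\phi=\Delta\phi-\phi_{\nu\nu}.$$
We have $\Delta_pg(\phi)=-c_0^{p-1}\operatorname{div}\big(h(\phi)^{1-m}|\nabla\phi|^{p-2}\nabla\phi\big)$. Hence
$$\Delta_pg(\phi)\ \text{ is a positive multiple of }\ (m-1)k(\phi)|\nabla\phi|^2-T\phi-(p-1)\phi_{\nu\nu}.\tag{4}$$

**Proposition 4.** *Let $K\ne\emptyset$ be compact, let $\delta=d(\cdot,K)$, and assume $\mathrm{Ric}\ge-(m-1)H(\delta)$ off $K$. Let $u$ be $p$-harmonic on $M\setminus K$. Assume that $u$ is the increasing limit of $p$-harmonic functions $u_j\ge0$ on $D_j\setminus K$ that vanish continuously on $\partial D_j$, and that*
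$$g(\delta)\le u\le g(0^+),\qquad u/g(\delta)\to1\ \text{ as }\delta\to0.$$
*Then $\varrho=g^{-1}(u)$, extended by $0$ on $K$, is $1$-Lipschitz on $M$.*

*Proof.* Note that $0\le\varrho\le\delta$. Fix $L>1$ and set
$$\hat\varrho(x)=\max_{y\in M}\{\varrho(y)-L\,d(x,y)\}.$$
The expression in braces is at most $\delta(x)-(L-1)d(x,y)$. So the maximum exists, $\varrho\le\hat\varrho\le\delta$, and $\hat\varrho$ is $L$-Lipschitz. It suffices to show that $\hat\varrho=\varrho$. Suppose instead that $u>g(\hat\varrho)$ somewhere.

*A touching point.* For $0<\varepsilon<1$ let $\Phi(t)=(1-\varepsilon)t^2/(t+\varepsilon)$. For $t>0$ we have $\Phi'>0$, $\Phi''>0$ and $\Phi(t)\le(1-\varepsilon)t$. For large $j$ and small $\varepsilon$, the function $\Phi(u_j)-g(\hat\varrho)$ is positive somewhere. It is negative on $\partial D_j$. It is also negative near $K$, where $(1-\varepsilon)u<g(\delta)\le g(\hat\varrho)$. Hence it attains a maximum $c>0$ at some $x\in D_j\setminus K$.

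Put $a=\hat\varrho(x)$, and let $y$ realize this value. Since $g(a)<u(x)$, we have $a>\varrho(x)\ge0$, so $y\ne x$. Let $\gamma:[0,\ell]\to M$ be a unit-speed minimizing geodesic from $x$ to $y$, and put $a'=\varrho(y)=a+L\ell$.

Near $x$ define $\varphi=g^{-1}(\Phi(u_j)-c)$. Then $\varphi\ge\hat\varrho$, with equality at $x$. Therefore every curve $\tilde\gamma$ from a point $x'$ near $x$ to a point $y'$ satisfies
$$\varrho(y')-\varphi(x')\le L\cdot\operatorname{length}(\tilde\gamma),\qquad\text{with equality for }\tilde\gamma=\gamma.\tag{5}$$

*The equations at the endpoints.* The functions $\varphi$ and $\varrho$ are $C^1$ near $x$ and $y$ respectively. The first variation in (5) gives $\nabla\varphi(x)=L\gamma'(0)$ and $\nabla\varrho(y)=L\gamma'(\ell)$. These are nonzero, so both functions are $C^2$ there by (F1). Sliding the endpoints along the extended geodesic gives $\varphi_{\nu\nu}(x)\ge0\ge\varrho_{\nu\nu}(y)$.

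At $y$ we have $\Delta_pg(\varrho)=0$. At $x$ we have
$$\Delta_pg(\varphi)=(p-1)\Phi'(u_j)^{p-2}\Phi''(u_j)|\nabla u_j|^p>0.$$
So (4) yields
$$T\varrho(y)\ge(m-1)L^2k(a'),\qquad T\varphi(x)<(m-1)L^2k(a).\tag{6}$$

*Second variation.* Put $f(s)=h(a+Ls)$. Along $\gamma$,
$$\delta(\gamma(s))\ge\delta(y)-(\ell-s)\ge a'-L(\ell-s)=a+Ls>0.$$
Thus $-\mathrm{Ric}(\gamma',\gamma')\le(m-1)H(a+Ls)\le(m-1)f''/f$.

Let $e_1,\dots,e_{m-1}$ be parallel orthonormal fields normal to $\gamma$. Apply (5) to the curves $s\mapsto\exp_{\gamma(s)}(\tau f(s)e_i(s))$, differentiate twice at $\tau=0$, and sum over $i$:
$$\begin{aligned}
h(a')^2\,T\varrho(y)-h(a)^2\,T\varphi(x)&\le L\int_0^\ell\big((m-1)f'^2-\mathrm{Ric}(\gamma',\gamma')f^2\big)\\
&\le(m-1)L\,[ff']_0^\ell\\
&=(m-1)L^2\big(h(a')^2k(a')-h(a)^2k(a)\big).
\end{aligned}$$
This contradicts (6). ∎

### Proof of Theorem 1

The function $\int_r^Rv^{-1/(p-1)}$ has $p$-Laplacian $-\operatorname{div}(\nabla r/v(r))$, which is nonnegative off $o$ by (F4). It vanishes on $\partial B_R$. By (F3) it is less than $(1+\varepsilon)G_p$ near $o$, so by comparison it is at most $(1+\varepsilon)G_p$ on $B_R$.

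Letting $\varepsilon\to0$ and $R\to\infty$ gives $g_p(r)\le G_p$. So $g_p$ is finite and $\varrho:=\varrho_p\le r$. By (F2) and (F3), Proposition 4 applies with $K=\{o\}$, and gives $|\nabla\varrho|\le1$.

For rigidity, suppose that $q=1-|\nabla\varrho|^2\ge0$ vanishes at some point. Near that point $\varrho$ is $C^3$, and by (4),
$$\Delta\varrho=(m-1)k(\varrho)(1-q)-(p-2)\varrho_{\nu\nu},\qquad \varrho_{\nu\nu}=-\frac{\langle\nabla q,\nabla\varrho\rangle}{2(1-q)}.$$
Write $q_{\nu\nu}=\nabla^2q(\nu,\nu)$ with $\nu=\nabla\varrho/|\nabla\varrho|$. Up to errors that are locally $O(q+|\nabla q|)$, the three terms of Bochner's formula satisfy
$$\begin{aligned}
|\nabla^2\varrho|^2&\ge(T\varrho)^2/(m-1)=(m-1)k(\varrho)^2,\\
\langle\nabla\Delta\varrho,\nabla\varrho\rangle&=(m-1)k'(\varrho)+\tfrac{p-2}2q_{\nu\nu},\\
\mathrm{Ric}(\nabla\varrho,\nabla\varrho)&\ge-(m-1)H(\varrho).
\end{aligned}$$
The left sides add up to $-\frac12\Delta q$, and $k'+k^2=H$. Hence
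$$\Delta q+(p-2)q_{\nu\nu}\le C(q+|\nabla q|).$$
By Hopf's maximum principle $\{q=0\}$ is open, so $q\equiv0$ on the connected set $M\setminus\{o\}$.

The errors now vanish, and the inequalities above are equalities. This gives
$$\nabla^2\varrho=k(\varrho)\big(\langle\,,\rangle-d\varrho\otimes d\varrho\big).$$
The flow line of $-\nabla\varrho$ from $x$ reaches $o$ after length $\varrho(x)$, so $\varrho=r$. Forward flow lines of $\nabla r$ are rays, so $o$ has no cut locus. In polar coordinates the Hessian identity integrates to the metric $dr^2+h(r)^2d\theta^2$. The converse is immediate. ∎

## 4. The flow from a point: proof of Theorem 2

In case (A) put $n=m$. In case (B) let $2^n$ be the doubling constant. Put $\sigma=n/(n-1)$. Fix $p_0\in(1,2)$, taking $p_0=\frac12(1+\min\{b,2\})$ in case (B).

### Step 1. A common Sobolev inequality

For $1\le p\le p_0$, $R>0$ and $\psi\in\mathrm{Lip}_c(M)$, we claim that
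$$\|\psi\|_{L^\sigma(B_R)}\le\frac{p(m-1)}{m-p}\,S_R\,|B_R|^{1-1/p}\,\|\nabla\psi\|_{L^p(M)},\qquad S_R=\begin{cases}S&\text{in case (A)},\\ CR|B_R|^{-1/n}&\text{in case (B)}.\end{cases}\tag{7}$$

In case (A), apply the hypothesis to $|\psi|^{p(m-1)/(m-p)}$. As usual this gives $\|\psi\|_{mp/(m-p)}\le\frac{p(m-1)}{m-p}S\|\nabla\psi\|_p$. Then use Hölder's inequality on $B_R$.

In case (B), put $R_j=2^jR$. By (F5), doubling and Hölder's inequality,
$$|\psi_{B_{R_{j-1}}}-\psi_{B_{R_j}}|\le CR_j|B_{R_j}|^{-1/p}\|\nabla\psi\|_p.$$
These means tend to $0$, since $M$ has infinite volume. Summing and using (F5) on $B_R$ gives
$$|B_R|^{-1/\sigma}\|\psi\|_{L^\sigma(B_R)}\le C\sum_{j\ge0}\frac{R_j}{|B_{R_j}|^{1/p}}\|\nabla\psi\|_p\le\frac{CR}{|B_R|^{1/p}}\sum_{j\ge0}2^{j(1-b/p_0)}\,\|\nabla\psi\|_p.$$
The series converges, which proves (7).

By (7), balls have positive $p$-capacity, so $\Delta_p$ is non-parabolic for $1<p\le p_0$. Theorem 1 and Arzelà–Ascoli give the subsequential limits $\varrho_1$, which are $1$-Lipschitz and satisfy $0\le\varrho_1\le r$. Fix such a sequence $p\downarrow1$, and put $w=\log v(\varrho_1)\in[-\infty,\infty)$.

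### Step 2. The volume of sublevel sets

Write $w_p=(1-p)\log G_p=F_p(\varrho_p)$, where
$$F_p(t)=-\log\|1/v\|_{L^{1/(p-1)}(t,\infty)}.$$
As $p\downarrow1$ these norms tend to the supremum $1/v(t)$. Each $F_p$ is increasing, so $F_p\to\log v$ locally uniformly on $(0,\infty)$, and $F_p(t_p)\to-\infty$ if $t_p\to0$. Thus $w_p\to w$ pointwise, and locally uniformly on $\{\varrho_1>0\}$.

Given $t\in\mathbb R$, define $\tau$ by $\tau^{1-p}=e^t$. Testing $-\Delta_pG_{p,j}=\delta_o$ with $\psi=\min\{G_{p,j}/\tau,1\}$ gives $\int|\nabla\psi|^p=e^t$. Moreover $\psi=1$ on $\{G_{p,j}>\tau\}$, and these sets increase to $\{w_p<t\}$. Insert $\psi$ in (7), let $j\to\infty$, and then let $p\downarrow1$. Fatou's lemma gives
$$|\{w<t\}\cap B_R|\le(S_Re^t)^\sigma\qquad\text{for all }t\in\mathbb R,\ R>0.\tag{8}$$

### Step 3. Positivity

Suppose that $\varrho_1(x)=0$ and $R=r(x)>0$. For $0<s<R$, the maximum principle for $G_{p,j}$ gives $G_p(x)\le\max_{\{r=s\}}G_p$. So $\varrho_1$ has a zero on each sphere $\{r=s\}$.

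Let $t=R/(2N)$ with $N\in\mathbb N$, and choose zeros at radii $t,3t,\dots,(2N-1)t$. The balls of radius $t$ around them are disjoint and lie in $\{\varrho_1<t\}\cap B_R$. By compactness of $\overline{B_R}$, their total volume is at least $cNt^m=\frac12cR\,t^{m-1}$, with $c>0$ independent of $N$.

But (8) bounds this volume by $(S_Rv(t))^\sigma=O(t^{(m-1)\sigma})$. Since $\sigma>1$, this is a contradiction for large $N$. Hence $\varrho_1>0$ off $o$.

### Step 4. The limit is a weak IMCF

This is Moser's argument [Mo]. We have $\Delta_pw_p=|\nabla w_p|^p$ off $o$. Restricting the following integral to $[t,t+p-1]$ gives
$$\frac1{F_p'(t)}=\frac1{p-1}\int_t^\infty\Big(\frac{v(t)}{v(s)}\Big)^{1/(p-1)}ds\ge\exp\Big(-\max_{[t,t+1]}\frac{v'}v\Big).$$
So $|\nabla w_p|\le C$ on compact subsets of $M\setminus\{o\}$, uniformly in $p$.

The right side of (1) is convex in $\phi$, so it suffices to consider competitors with $|\phi-w|\le\frac12$. Take $0\le\eta\in\mathrm{Lip}_c(M\setminus\{o\})$ with $\eta=1$ near $Z$. Testing the equation with $\eta(\phi-w_p)$ gives
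$$\int\eta(1+w_p-\phi)|\nabla w_p|^p\le C^{p-1}\int\big(\eta|\nabla\phi|+|\phi-w_p||\nabla\eta|\big).$$
The weights on the left converge uniformly and are eventually nonnegative. By the inequality $s^p\ge s-(p-1)$ and weak lower semicontinuity,
$$\int\eta(1+w-\phi)|\nabla w|\le\int\eta|\nabla\phi|.$$
The two integrands agree outside $Z$, so this is (1). The bound on $|\nabla w|$ is the chain rule applied to $|\nabla\varrho_1|\le1$.

### Step 5. From volume to growth

Fix $x\ne o$ and $t>w(x)$. Put $R=r(x)$, $f=t-w$ and $E=\{f>0\}$. Note that $B_R(x)\subset B_{2R}\setminus\{o\}$. For $0<s\le R$ define
$$I(s)=\int_{E\cap B_s(x)}(2+f)e^f.$$
This is positive, because $E$ is a neighbourhood of $x$. By (8) and the layer-cake formula,
$$I(R)\le(S_{2R}e^t)^\sigma\Big(2+\int_0^\infty(3+z)e^{z-\sigma z}\,dz\Big)=n(n+1)(S_{2R}e^t)^\sigma.\tag{9}$$

For a lower bound, let $\chi:\mathbb R\to[0,1]$ be smooth and non-decreasing, with $\chi=0$ on $(-\infty,0]$. Put $\xi(z)=e^z\chi(z)$ and $\theta(z)=(1+z)\xi(z)$. Then
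$$\theta'-\theta=e^z\chi+(1+z)e^z\chi'\ge\xi'\ge0.$$
Take $0\le\eta\in\mathrm{Lip}_c(B_R(x))$ and $\phi=w+\varepsilon\eta\,\theta(f)$. For small $\varepsilon>0$,
$$|\nabla\phi|\le(1-\varepsilon\eta\,\theta'(f))|\nabla w|+\varepsilon\theta(f)|\nabla\eta|.$$
So (1) gives $\int\eta\,(\theta'-\theta)(f)|\nabla w|\le\int\theta(f)|\nabla\eta|$, and therefore
$$\int|\nabla(\eta\,\xi(f))|\le\int(\theta+\xi)(f)|\nabla\eta|\le\int_E(2+f)e^f|\nabla\eta|.$$

Apply (7) on $B_{2R}$ with $p=1$ to $\eta\,\xi(f)$, and let $\chi\uparrow\mathbf 1_{(0,\infty)}$. Then choose $\eta$ equal to $1$ on $B_s(x)$ and decreasing linearly to $0$ at radius $s'$, and let $s'\downarrow s$. For a.e. $s<R$ we obtain
$$\Big(\int_{E\cap B_s(x)}e^{\sigma f}\Big)^{1/\sigma}\le S_{2R}\,I'(s).$$
On $E$ we have $2+f\le ne^{f/(n-1)}$, because $n\ge2$. Hence
$$(I/n)^{1-1/n}\le S_{2R}\,I',\qquad\text{that is,}\qquad (I^{1/n})'\ge\frac1{n^{2-1/n}S_{2R}}.$$
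Since $I$ is non-decreasing, integration gives $R\le n^{2-1/n}S_{2R}\,I(R)^{1/n}$. Combining this with (9) and letting $t\downarrow w(x)$ gives
$$v(\varrho_1(x))=e^{w(x)}\ge\frac{R^{n-1}}{\beta_n^{n-1}S_{2R}^{\,n}},\qquad\beta_n=n^2(n+1)^{1/n}.$$

In case (B) this gives (3). In case (A) it gives (2), because $\beta_m<2^{m+1}$. Indeed, $\beta_2=4\sqrt3<8$ and $\beta_3=9\sqrt[3]4<16$, while for $m\ge4$ we have $m^2\le2^m$ and $m+1<2^m$.

Both lower bounds diverge as $r\to\infty$, the bound (3) because $b>1$. So $\varrho_1$ is proper. ∎

## 5. The flow from a domain: proof of Theorem 3

Let $K=\overline\Omega$ and $\delta=d(\cdot,K)$. Let $U_p$ be the $p$-capacitary potential of $K$, and put $W_p=(1-p)\log U_p$. Take any $\kappa>\Lambda/(m-1)$. Off $\Omega$ we have $r\ge\varrho_1\ge R_i>0$, so $\mathrm{Ric}\ge-(m-1)\kappa^2$ there.

We apply Proposition 4 with $H$, $h$, $g$ replaced by
$$\kappa^2,\qquad e^{\kappa t},\qquad g(t)=e^{-(m-1)\kappa t/(p-1)}.$$
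By (F4), $g(\delta)-g(R)$ is $p$-subharmonic on $\{0<\delta<R\}$. Comparing it with $U_p$ and letting $R\to\infty$ gives $g(\delta)\le U_p\le1=g(0)$. The proposition now shows that $W_p$ is $(m-1)\kappa$-Lipschitz. Hence $W_p$ is $\Lambda$-Lipschitz.

Along a subsequence of the sequence defining $\varrho_1$, the functions $W_p$ converge locally uniformly to a $\Lambda$-Lipschitz function $W\ge0$ that vanishes on $K$. By the argument of Step 4, $W$ is a weak IMCF on $M\setminus K$.

Comparison on $D_j\setminus K$, followed by $j\to\infty$, gives
$$\big(\min_{\partial\Omega}G_p\big)\,U_p\le G_p\le\big(\max_{\partial\Omega}G_p\big)\,U_p\qquad\text{on }M\setminus\Omega.$$
In the limit this becomes $w-\max_{\partial\Omega}w\le W\le w-\min_{\partial\Omega}w$. Since $R_i\le\varrho_1\le R_o$ on $\partial\Omega$, the stated bounds follow, and $W$ is proper. Finally, redefine $W=-d(\cdot,\partial\Omega)$ inside $\Omega$. Uniqueness is (F6). ∎

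## Appendix: proof of (F3)

We follow the blow-up method of [KV]. Write $G=G_p$. Serrin's theorem on isolated singularities [S, Thm. 12] gives $C^{-1}\mu(r)\le G\le C\mu(r)$ near $o$. Let $\lambda$ be either the lower or the upper limit of $G/\mu(r)$ at $o$, attained along points at distances $r_i\to0$.

By (F1), a subsequence of $G(\exp_o(r_iz))/\mu(r_i)$ converges in $C^1_{\rm loc}(\mathbb R^m\setminus\{0\})$ to a Euclidean $p$-harmonic function. This limit lies on one side of the $p$-harmonic function $\lambda|z|^{(p-m)/(p-1)}$ and touches it on the unit sphere. The two coincide by the strong maximum principle. (For $p<m$ their gradients are equal and nonzero at any contact point, so their difference solves a uniformly elliptic linear equation nearby.) Thus $G/\mu(r_i)\to\lambda$ uniformly on $\partial B_{r_i}$.

To identify $\lambda$, fix a small $\varepsilon>0$ and $t_0>\max_{\partial B_\varepsilon}G$, and put $D=\{G>t_0\}\cap B_\varepsilon$. For $t>t_0$, the capacitary potential of $\{G\ge t\}\cap D$ in $D$ is $(\min\{G,t\}-t_0)/(t-t_0)$. Testing the equation with it shows that this capacity is $(t-t_0)^{1-p}$. By the maximum principle and monotonicity of capacity, for small $s$,
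$$\min_{\partial B_s}G-t_0\le\operatorname{cap}_p(\overline{B_s},D)^{-1/(p-1)}\le\max_{\partial B_s}G-t_0.$$

The set $D$ contains a ball about $o$ and lies in $B_\varepsilon$, where the metric is $(1+O(\varepsilon))$-bi-Lipschitz to the Euclidean one. By the formula for the capacity of Euclidean annuli, the middle term is $(1+O(\varepsilon))\mu(s)$ for all small $s$. Taking $s=r_i\to0$ and then $\varepsilon\to0$ gives $\lambda=1$. ∎

## References

[AX] B. Andrews, C. Xiong, *Gradient estimates via two-point functions for elliptic equations on manifolds*, arXiv:1808.09615.

[BMRSX] L. Benatti, L. Mari, M. Rigoli, A. G. Setti, K. Xu, *Proper solutions of the 1/H-flow and the Green kernel of the p-Laplacian*, arXiv:2512.14591.

[C] T. H. Colding, *New monotonicity formulas for Ricci curvature and applications, I*, Acta Math. 209 (2012), 229–263.

[HKM] J. Heinonen, T. Kilpeläinen, O. Martio, *Nonlinear Potential Theory of Degenerate Elliptic Equations*, Dover, 2006.

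[HKST] J. Heinonen, P. Koskela, N. Shanmugalingam, J. T. Tyson, *Sobolev Spaces on Metric Measure Spaces*, Cambridge University Press, 2015.

[Ho] I. Holopainen, *Nonlinear potential theory and quasiregular mappings on Riemannian manifolds*, Ann. Acad. Sci. Fenn. Ser. A I Math. Diss. 74 (1990).

[HI] G. Huisken, T. Ilmanen, *The inverse mean curvature flow and the Riemannian Penrose inequality*, J. Differential Geom. 59 (2001), 353–437.

[K] A. Kasue, *A Laplacian comparison theorem and function theoretic properties of a complete Riemannian manifold*, Japan. J. Math. 8 (1982), 309–341.

[KV] S. Kichenassamy, L. Véron, *Singular solutions of the p-Laplace equation*, Math. Ann. 275 (1986), 599–615.

[KN] B. Kotschwar, L. Ni, *Local gradient estimates of p-harmonic functions, 1/H-flow, and an entropy formula*, Ann. Sci. Éc. Norm. Supér. 42 (2009), 1–36.

[MRS] L. Mari, M. Rigoli, A. G. Setti, *On the 1/H-flow by p-Laplace approximation: new estimates via fake distances under Ricci lower bounds*, Amer. J. Math. 144 (2022), 779–849; corrigendum, 2023; arXiv:1905.00216.

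[Mo] R. Moser, *The inverse mean curvature flow and p-harmonic functions*, J. Eur. Math. Soc. 9 (2007), 77–83.

[S] J. Serrin, *Local behavior of solutions of quasi-linear equations*, Acta Math. 111 (1964), 247–302.

[T] P. Tolksdorf, *Regularity for a more general class of quasilinear elliptic equations*, J. Differential Equations 51 (1984), 126–150.

[W] Y.-Z. Wang, *Elliptic monotonicity formulas for p-Green functions*, arXiv:2611.32756.

[X] K. Xu, *Isoperimetry and the properness of weak inverse mean curvature flow*, Calc. Var. Partial Differential Equations 63 (2024).
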